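\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\Linf}{L_\infty}
\newcommand{\Aff}{\operatorname{Aff}^{+}(\R)}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\ttt}{\mathsf{t}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lie}{Lie}
\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
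\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Integration and formality of arbitrary curves in Poisson surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lagrangian subgroupoid and the homotopy Poisson algebra of a compact curve in an oriented Poisson surface, with no assumption on the zeros of the bivector or on the way the curve meets them. The curve always integrates to a closed embedded Lagrangian subgroupoid of an explicit Hausdorff symplectic groupoid, and we determine when two such subgroupoids have a clean homotopy fibre product. The $\Linf$-algebra of a connected curve is formal exactly when the curve has no arc along which the bivector vanishes to a finite order at least two, and we classify all the formal algebras. In particular, we extend to all curves in Radko surfaces a classification obtained by Ait Mohamed and Mayrand for admissible curves. The full answer has continuous moduli: when a curve follows the degeneracy locus along several arcs, its $\Linf$-algebra determines the ratios of their modular lengths.
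\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two objects are attached to a coisotropic submanifold of an integrable Poisson manifold. One is a Lagrangian subgroupoid integrating its conormal Lie algebroid \cite{cattaneo2004}, which in general is only immersed (see \cite{moerdijkmrcun}). The other is the homotopy Poisson algebra of Oh--Park \cite{ohpark} and Cattaneo--Felder \cite{cf2007}, whose $\Linf$-isomorphism class is an invariant of the embedding \cite{cattaneoschatz}. Curves in surfaces are automatically coisotropic, and they form the first case in which one can hope to describe both objects completely.

Ait Mohamed and Mayrand \cite{am} recently carried this out under two hypotheses. The surface is a \emph{Radko surface}: it is compact, and its bivector vanishes transversely along a nonempty curve $D$ \cite{radko}. The curve is \emph{admissible}: each of its components is either a component of $D$ or meets $D$ in a finite set. They prove that such a curve integrates to an embedded Lagrangian subgroupoid of the adjoint groupoid, and they characterize the clean homotopy fibre products of these subgroupoids \cite[Theorems 2 and 3]{am}. They also show that the $\Linf$-algebra of a connected admissible curve not contained in $D$ is isomorphic to its underlying complex and is classified by the total multiplicity of its contacts with $D$ \cite[Theorem 4]{am}. Other curves, whose intersection with $D$ can be any closed set, are left aside. In log symplectic manifolds of higher dimension, Geudens and Zambon treat Lagrangian submanifolds transverse to the degeneracy locus \cite{gz2021} or contained in it \cite{gz2022}.

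In this paper, we drop both hypotheses. The two global theorems extend to all curves in all Poisson surfaces. The infinitesimal theorem fails for non-admissible curves, already in Radko surfaces, and we find the statement which replaces it.

Throughout, a \emph{Poisson surface} is an oriented surface $\Sigma$, not necessarily compact, with an arbitrary smooth bivector $\sigma$, and $D$ is the zero set of $\sigma$. A \emph{curve} is a compact embedded one-dimensional submanifold without boundary. The value $X_p$ of the modular vector field \cite{weinstein} at a point $p\in D$ does not depend on the volume form. It is nonzero exactly when $\sigma$ vanishes transversely at $p$, and then it spans $T_pD$.

In \S\ref{sec:groupoid}, we describe a Hausdorff symplectic groupoid $\G_\Sigma$ integrating $(\Sigma,\sigma)$. It is the pair groupoid over each component of $\Sigma\setminus D$, and its isotropy group at $p\in D$ is the affine group $\Aff$ if $X_p\neq0$ and $\R^2$ otherwise. When $D$ is nowhere dense it is the adjoint integration, so for a Radko surface it is the groupoid used in \cite{am}. The existence of an integration is known \cite{crainicfernandes}, as is that of the adjoint one \cite{debord,gualtierili}, and our charts come from the formulas of Cattaneo and Felder for planar domains \cite[\S7]{cf2001}. What matters here is that every curve becomes linear in these charts.

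\begin{introtheorem}\label{thm:embedded}
For every curve $N$ in a Poisson surface, $TN^\circ$ integrates to a closed, embedded, source-connected Lagrangian subgroupoid $\Lc\tto N$ of $\G_\Sigma$. If $p\in N\cap D$ and $X_p\neq0$, the isotropy group of $\Lc$ at $p$ is the translation subgroup of $\Aff$ when $X_p\in T_pN$, and a dilation subgroup otherwise.
\end{introtheorem}

The subgroupoids $\Lc_1,\Lc_2$ of two curves are $1$-shifted Lagrangians, and their homotopy fibre product carries a $0$-shifted Poisson structure when it is clean \cite[Corollary 4.12]{mayrand}, \cite[\S5.1]{am}.

\begin{introtheorem}\label{thm:clean}
Let $N_1,N_2$ be curves in a Poisson surface. Then $\Lc_1\times^h_{\G_\Sigma}\Lc_2$ is clean if and only if every $p\in N_1\cap N_2\cap D$ satisfies one of the following conditions.
\begin{enumerate}
\item The point $p$ lies on a common component of $N_1$ and $N_2$ which is contained in $D$.
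\item $X_p\neq0$, and exactly one of the lines $T_pN_1$ and $T_pN_2$ contains $X_p$.
\item $X_p=0$, and $T_pN_1\neq T_pN_2$.
\end{enumerate}
\end{introtheorem}

We turn to our main results, which concern the homotopy Poisson algebra $\af_N$ of a connected curve $N$. As in \cite{am}, we study the underlying $\Linf$-algebra, and isomorphisms are not assumed to be continuous, local or multiplicative. We call $\af_N$ \emph{formal} if its minimal model is isomorphic to its cohomology Lie algebra, and \emph{linearizable} if it is isomorphic to its underlying complex. A tensor field on $\Sigma$ is \emph{flat} along a set if its Taylor series vanishes at every point of that set.

\begin{introtheorem}\label{thm:formal}
Let $N$ be a connected curve in a Poisson surface.
\begin{enumerate}
\item The algebra $\af_N$ is formal if and only if $\sigma$ is flat along every open arc of $N$ along which its $1$-jet vanishes.
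\item It is linearizable if and only if $\sigma$ is flat along every open arc of $N$ along which it vanishes.
\item All brackets of arity at least two vanish in some tubular neighbourhood if and only if there are, near $N$, a vector field $Z$ transverse to $N$ and a function $h$ such that $L_Z\sigma-h\sigma$ is flat along $N$.
\end{enumerate}
\end{introtheorem}

The isomorphism in (1) cannot in general be obtained from a change of tubular neighbourhood (Example \ref{ex:poles}). It comes from Poincar\'e's formal linearization of a vector field in one variable, applied to each normal fibre. This linearization has poles along $N$, which we discard by a linear projection, in the spirit of minimal subtraction in renormalization \cite{conneskreimer}.

To state the classification, let $U$ be the interior of $N\cap D$ in $N$. Along $\overline U$, the modular vector field $X$ is tangent to $N$. Put
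\[
Y=\overline{\{p\in U:X_p\neq0\}},\qquad
\mm=\big\{X(f)|_Y:\ f\in C^\infty(N),\ df=0\text{ on }N\setminus D\big\}\subset C^\infty(Y),
\]
where $C^\infty(Y)$ consists of the restrictions to $Y$ of smooth functions on $N$. A \emph{diffeomorphism} $\varphi\colon Y\to Y'$ of such sets is a bijection with $\varphi^*C^\infty(Y')=C^\infty(Y)$. The \emph{total multiplicity} $M(N)\in\{0,1,2,\dots\}\cup\{\infty\}$ is the sum of the orders of the zeros of $\sigma|_N$.

\begin{introtheorem}\label{thm:classification}
Let $N$ and $N'$ be connected curves in Poisson surfaces $(\Sigma,\sigma)$ and $(\Sigma',\sigma')$, with formal algebras. Then $\af_N$ and $\af_{N'}$ are $\Linf$-isomorphic if and only if the following four conditions hold.
\begin{enumerate}
\item $M(N)=M(N')$.
\item $N\subset D$ if and only if $N'\subset D'$.
\item $\sigma$ is flat along some open arc of $N$ if and only if $\sigma'$ is flat along some open arc of $N'$.
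\item There is a diffeomorphism $\varphi\colon Y\to Y'$ with $\varphi^*\mm'=\mm$.
\end{enumerate}
\end{introtheorem}

In a Radko surface, $X$ has no zero on $D$, so $Y=\overline U$. Once $N$ is oriented, the $1$-form on $U$ dual to $X$ defines a finite signed measure $\mu$, the \emph{modular length}. The mass of an arc is the time taken by the modular flow to cross it, counted negatively if the flow runs against the orientation.

\begin{introtheorem}\label{thm:radko}
Every connected curve in a Radko surface has a formal algebra, which is linearizable if and only if $Y=\emptyset$. Two connected curves $N$ and $N'$ in Radko surfaces have $\Linf$-isomorphic algebras if and only if either
\begin{enumerate}
\item $Y=Y'=\emptyset$ and $M(N)=M(N')$, or
\item $Y$ and $Y'$ are nonempty, and $\varphi_*\mu=c\,\mu'$ for a diffeomorphism $\varphi\colon Y\to Y'$ and a constant $c\neq0$.
\end{enumerate}
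\end{introtheorem}

Admissible curves have $Y=\emptyset$ or $Y=N$, and for them this is the classification of \cite[Theorem 4(1) and \S6.5]{am}, with its countably many classes. If instead $Y$ is a finite union of arcs, the complete invariant is the list of their signed modular lengths, up to order and a common factor (Corollary \ref{cor:arcs}). So the Poisson sphere already contains a continuum of non-isomorphic algebras. Theorem \ref{thm:radko} settles the classification in Radko surfaces. In general Poisson surfaces, Theorem \ref{thm:formal} identifies the non-formal algebras and Proposition \ref{prop:minimal} gives their minimal models, but we do not classify them.

\subsection*{Organization of the paper}
The groupoid $\G_\Sigma$ is described in \S\ref{sec:groupoid}. Theorems \ref{thm:embedded} and \ref{thm:clean} are proved in \S\ref{sec:lagrangian} and \S\ref{sec:clean}. In \S\ref{sec:formality}, we compute the minimal model of $\af_N$ and prove Theorem \ref{thm:formal}. In \S\ref{sec:classification}, we recover $(Y,\mm)$ from the cohomology Lie algebra and prove Theorems \ref{thm:classification} and \ref{thm:radko}. The last two sections use only \S\ref{sec:conventions} from the earlier ones.

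\section{The symplectic groupoid of a Poisson surface}\label{sec:groupoid}

In this section, we build $\G_\Sigma$ from an atlas. The formulas for the target, the product and the symplectic form in one chart are, up to conventions, those of \cite[\S7]{cf2001}. We give the proofs because we need to glue the charts over an arbitrary surface.

\subsection{Conventions}\label{sec:conventions}

We follow the conventions of \cite[\S3.1]{am}. We write $\sigma(\xi)=\sigma(\xi,\cdot)$, and the inverse $\omega$ of $\sigma$ on $\Sigma\setminus D$ is defined by $\iota_{\sigma(\xi)}\omega=\xi$. A symplectic groupoid $(\G,\Omega)$, with source $\sss$ and target $\ttt$, \defn{integrates} $(\Sigma,\sigma)$ if $\ttt$ is Poisson. Its Lie algebroid, $\ker d\sss$ along the units, is then identified with $T^*\Sigma$ by $v\mapsto\iota_v\Omega|_{T\Sigma}$.

In coordinates $(x,y)$, we have
\begin{equation}\label{eq:local}
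\sigma=\upsilon\,\partial_x\wedge\partial_y,\qquad
\omega=\frac{dy\wedge dx}{\upsilon},\qquad
X=\frac{\partial\upsilon}{\partial y}\,\partial_x-\frac{\partial\upsilon}{\partial x}\,\partial_y,
\end{equation}
where $X$ is the modular vector field of $dx\wedge dy$. Another volume form changes $X$ by a Hamiltonian vector field, which is zero on $D$. For $p\in D$, the vector $X_p$ is nonzero if and only if $d\upsilon_p\neq0$, and then it spans $\ker d\upsilon_p$.

\subsection{The groupoid and its charts}

For $p\in D$, consider the group
\begin{equation}\label{eq:isotropy}
\G_p=\{\xi\in T_p^*\Sigma:1+\xi(X_p)>0\},\qquad
\xi_2\cdot\xi_1=\xi_1+\big(1+\xi_1(X_p)\big)\,\xi_2 .
\end{equation}
If $X_p=0$, this is the vector group $T_p^*\Sigma$. Otherwise it is isomorphic to $\Aff$. Its \defn{translation subgroup} is then $\{\xi:\xi(X_p)=0\}$, and its other connected one-dimensional subgroups, which are all conjugate, are its \defn{dilation subgroups}. As an abstract groupoid over $\Sigma$, we set
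\[
\G_\Sigma=\Big(\coprod_V V\times V\Big)\sqcup\Big(\coprod_{p\in D}\G_p\Big),
\]
where $V$ runs over the components of $\Sigma\setminus D$, and $(q,p)\in V\times V$ is an arrow from $p$ to $q$.

Let $O\subset\Sigma$ be a coordinate domain, identified with a convex open subset of $\R^2$. For $p\in O$ and $v=(a,b)\in\R^2$ with $p+\upsilon(p)v\in O$, define the smooth functions
\[
\eta(p,v)=1+\int_0^1d\upsilon_{p+s\upsilon(p)v}(v)\,ds,\qquad
R(p,v)=\int_0^1(1-s)\,d^2\upsilon_{p+s\upsilon(p)v}(v,v)\,ds .
\]
Taylor's formula gives
\begin{equation}\label{eq:eta}
\upsilon\big(p+\upsilon(p)v\big)=\eta(p,v)\,\upsilon(p),\qquad
\eta(p,v)=1+d\upsilon_p(v)+\upsilon(p)R(p,v).
\end{equation}
The set
\[
\G_O=\big\{(p,v)\in O\times\R^2:\ p+\upsilon(p)v\in O,\ \ \eta(p,sv)>0\text{ for all }s\in[0,1]\big\}
\]
is open in $O\times\R^2$. If $p\notin D$, the last condition says that the segment from $p$ to $p+\upsilon(p)v$ avoids $D$, and we identify $(p,v)$ with the arrow $(p+\upsilon(p)v,p)$. If $p\in D$, we identify $(p,v)$ with the covector
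\begin{equation}\label{eq:covector}
\xi=\iota_v(dy\wedge dx)=b\,dx-a\,dy .
\end{equation}
In that case $\eta(p,sv)=1+s\,d\upsilon_p(v)=1+s\,\xi(X_p)$, so the fibre of $\G_O$ over $p$ is the whole group $\G_p$. We thus regard $\G_O$ as a subset of $\G_\Sigma$, on which
\begin{equation}\label{eq:st}
\sss(p,v)=p,\qquad \ttt(p,v)=p+\upsilon(p)v .
\end{equation}

\begin{proposition}
The sets $V\times V$ and $\G_O$ form an atlas for which $\G_\Sigma$ is a Hausdorff source-connected Lie groupoid.
\end{proposition}

\begin{proof}
The map $(p,v)\mapsto(p+\upsilon(p)v,p)$ is an open embedding of $\G_O\cap\{\upsilon\neq0\}$ into $\coprod V\times V$. So all the charts are compatible at arrows with source outside $D$.

Let $O'$ be a second coordinate domain, with change of coordinates $\kappa$ and coefficient $\upsilon'$, so that $\upsilon'\circ\kappa=\upsilon\det d\kappa$. Let $(p_0,v_0)\in\G_O$ with $p_0\in D\cap O'$. For $(p,v)$ near $(p_0,v_0)$, the segment from $p$ to $p+\upsilon(p)v$ stays near $p_0$, and
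\[
v'=\frac1{\det d\kappa_p}\int_0^1d\kappa_{p+s\upsilon(p)v}(v)\,ds
\]
depends smoothly on $(p,v)$. It satisfies $\kappa(p)+\upsilon'(\kappa(p))\,v'=\kappa(p+\upsilon(p)v)$. For $p\in D$, it equals $d\kappa_p(v)/\det d\kappa_p$, which defines the same covector \eqref{eq:covector} as $v$. Since $\G_{O'}$ is open, $(\kappa(p),v')$ lies in $\G_{O'}$ for $(p,v)$ near $(p_0,v_0)$, and it is the same arrow as $(p,v)$. Hence the overlaps are open and the transition maps are smooth. Countably many charts cover $\G_\Sigma$.

The maps $\sss$ and $\ttt$ are smooth, and $\sss$ is a submersion. Two distinct arrows with the same source and the same target lie in one group $\G_p$, hence in one chart, so $\G_\Sigma$ is Hausdorff. The units are given by $v=0$. Near arrows in $\G_{p_0}$, the product and the inverse are
\[
\big(p+\upsilon(p)v_1,\,v_2\big)\,(p,v_1)=\big(p,\ v_1+\eta(p,v_1)v_2\big),\qquad
(p,v)^{-1}=\big(p+\upsilon(p)v,\ -v/\eta(p,v)\big).
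\]
Indeed, the right-hand sides lie in the open set $\G_O$ near such arrows, and they are correct by \eqref{eq:eta} for $p\notin D$ and by \eqref{eq:isotropy} for $p\in D$. So the structure maps are smooth. The source fibres are the connected sets $V$ and $\G_p$.
\end{proof}

\subsection{The symplectic form}

\begin{proposition}\label{prop:omega}
There is a $2$-form $\Omega$ for which $(\G_\Sigma,\Omega)$ is a symplectic groupoid integrating $(\Sigma,\sigma)$. It equals $\ttt^*\omega-\sss^*\omega$ on each $V\times V$, and on $\G_O$ it is given by
\begin{equation}\label{eq:Omega}
\eta\,\Omega=dy\wedge da+db\wedge dx-R\,dy\wedge dx+\upsilon\,db\wedge da+a\,db\wedge d\upsilon+b\,d\upsilon\wedge da,
\end{equation}
where $\upsilon$ stands for $\upsilon\circ\sss$. The identification of $\Lie(\G_\Sigma)$ with $T^*\Sigma$ is \eqref{eq:covector}.
\end{proposition}

\begin{proof}
The boundary $\partial D$ of the closed set $D$ is nowhere dense. So the arrows, and the composable pairs, lying over $\Sigma\setminus\partial D$ form dense open sets. Over $\Sigma\setminus D$, take $\Omega=\ttt^*\omega-\sss^*\omega$. Over the interior of $D$, the groupoid is the cotangent bundle with fibrewise addition, and we take its canonical form $dy\wedge da+db\wedge dx$. In both cases $\Omega$ is multiplicative and symplectic, and $\ttt$ is Poisson.

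Formula \eqref{eq:Omega} holds over the interior of $D$, where $\eta=1$ and $R=0$. Where $\upsilon\neq0$, \eqref{eq:eta} and \eqref{eq:st} give
\[
\eta\,\upsilon\,\ttt^*\omega=(dy+\upsilon\,db+b\,d\upsilon)\wedge(dx+\upsilon\,da+a\,d\upsilon).
\]
In the expansion, the terms $dy\wedge dx+a\,dy\wedge d\upsilon+b\,d\upsilon\wedge dx$ add up to $(1+d\upsilon(v))\,dy\wedge dx=(\eta-\upsilon R)\,dy\wedge dx$, and the remaining terms are divisible by $\upsilon$. This gives \eqref{eq:Omega}. Hence $\Omega$ extends smoothly to $\G_\Sigma$.

In both regions, $\Omega\wedge\Omega=2\eta^{-1}\,da\wedge db\wedge dy\wedge dx$. By density this holds on all of $\G_O$, so $\Omega$ is nondegenerate. Closedness, multiplicativity and the Poisson property of $\ttt$ also follow by density. At a unit, $\eta=1$ and $a=b=R=0$, so $\iota_{\partial_a}\Omega$ and $\iota_{\partial_b}\Omega$ restrict to $-dy$ and $dx$ on $T\Sigma$.
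\end{proof}

\begin{proposition}
If $D$ is nowhere dense, then $\G_\Sigma$ is the adjoint integration, that is, the terminal object among the source-connected integrations of $T^*\Sigma$.
\end{proposition}

\begin{proof}
Every source-connected integration is a quotient $\widetilde\G/\NN$ of the source-simply-connected one by a normal subgroupoid $\NN$ of loops on which $\sss$ is a local diffeomorphism \cite[Theorems 1.14 and 1.20]{gualtierili}. The canonical morphism $\widetilde\G\to\G_\Sigma$ sends the arrows of $\NN$ over $\Sigma\setminus D$ to units, since $V\times V$ has trivial isotropy. These arrows are dense in $\NN$, and the units of the Hausdorff groupoid $\G_\Sigma$ form a closed set. So the morphism factors through $\widetilde\G/\NN$. It is unique by source-connectedness.
\end{proof}

\section{Lagrangian subgroupoids of curves}\label{sec:lagrangian}

In this section, we integrate an arbitrary curve $N$. Let $K$ run over the components of $N\setminus D$, of which there may be infinitely many, and set
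\begin{equation}\label{eq:L}
\Lc=\Big(\coprod_KK\times K\Big)\sqcup\Big(\coprod_{p\in N\cap D}\G_p\cap T_pN^\circ\Big).
\end{equation}
By \eqref{eq:isotropy}, this is a subgroupoid of $\G_\Sigma$ over $N$. For an admissible curve in a Radko surface, it is the subgroupoid of \cite[\S4.3]{am}. The next lemma replaces the separate local models used there for the different types of contact.

\begin{lemma}\label{lem:linear}
If $N\cap O=\{y=0\}$, then $\Lc\cap\G_O=\{y=b=0\}$.
\end{lemma}

\begin{proof}
On both sides the source $p$ lies in $N$, so fix $(p,v)\in\G_O$ with $y(p)=0$. If $p\in D$, the covector \eqref{eq:covector} is conormal to $N$ exactly when $b=0$. Let $p\notin D$. If $(p,v)\in\Lc$, its target lies in $N$, so $\upsilon(p)\,b=0$ and $b=0$. Conversely, if $b=0$, the segment from $p$ to the target lies in $N$, and it avoids $D$ by the definition of $\G_O$. So its endpoints are in the same component $K$.
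\end{proof}

\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{thm:embedded}}]
The closed set $\sss^{-1}(N)$ contains $\Lc$, and it is covered by the charts $V\times V$ and the charts $\G_O$ of Lemma \ref{lem:linear}. In $V\times V$, the set $\Lc$ is a union of components of the closed submanifold $(N\cap V)\times(N\cap V)$. In $\G_O$, it is the closed submanifold $\{y=b=0\}$. Hence $\Lc$ is a closed embedded surface, and $\sss\colon\Lc\to N$ is a submersion. Its fibres, the sets $K$ and the intervals $\G_p\cap T_pN^\circ$, are connected.

The form $\Omega$ vanishes on $K\times K$, because $\omega$ vanishes on $K$. It vanishes on $\{y=b=0\}$, because each term of \eqref{eq:Omega} contains $dy$, $db$ or $b$. So $\Lc$ is Lagrangian. Its Lie algebroid is spanned by $\partial_a$, which corresponds to $-dy$ by Proposition \ref{prop:omega}, so it is $TN^\circ$. Finally, if $X_p\neq0$, the subgroup $\G_p\cap T_pN^\circ$ is the translation subgroup exactly when $T_pN^\circ$ annihilates $X_p$.
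\end{proof}

\section{Homotopy fibre products}\label{sec:clean}

In this section, we prove Theorem \ref{thm:clean}. The space of objects of $\Lc_1\times^h_{\G_\Sigma}\Lc_2$ is identified with
\[
\Hc^0=(\sss,\ttt)^{-1}(N_1\times N_2)\subset\G_\Sigma .
\]
We say that the homotopy fibre product is \defn{clean at} $g\in\Hc^0$ if $\Hc^0$ is an embedded submanifold near $g$, whose tangent spaces near $g$ are the preimages of those of $N_1\times N_2$ under $d(\sss,\ttt)$. It is \defn{clean} if this holds at every $g$ \cite[\S5.1]{am}.

Over $\Sigma\setminus D$, the map $(\sss,\ttt)$ is a local diffeomorphism, so cleanness is automatic. The remaining elements of $\Hc^0$ form the groups $\G_p$ with $p\in N_1\cap N_2\cap D$. For $g=(p,v)\in\G_p$, differentiating \eqref{eq:st} gives
\[
d\ttt_g=M_g\circ d\sss_g,\qquad M_g(u)=u+d\upsilon_p(u)\,v,
\]
and $M_g$ is invertible, with determinant $1+d\upsilon_p(v)>0$. Let $A$ be the interior of $N_1\cap N_2\cap D$ in $N_1$.

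\begin{lemma}\label{lem:clean}
Let $p\in N_1\cap N_2\cap D$ and $g\in\G_p$. The homotopy fibre product is clean at $g$ if and only if $M_g(T_pN_1)\neq T_pN_2$ or $p\in A$.
\end{lemma}

\begin{proof}
The image of $d(\sss,\ttt)_g$ is the graph of $M_g$. If $M_g(T_pN_1)\neq T_pN_2$, this graph is a complement of $T_pN_1\times T_pN_2$. So $(\sss,\ttt)$ is transverse to $N_1\times N_2$ at $g$, which gives cleanness at $g$. If $p\in A$, then $\Hc^0$ contains the open subset $\sss^{-1}(A)$ of $\sss^{-1}(N_1)$, since $\ttt=\sss$ over $D$. The expected tangent spaces contain those of $\sss^{-1}(A)$ and are contained in those of $\sss^{-1}(N_1)$, so cleanness holds again.

Suppose that $M_g(T_pN_1)=T_pN_2$ and that cleanness holds at $g$. The expected tangent space at $g$ is that of $\sss^{-1}(N_1)$, so $\Hc^0$ contains an open neighbourhood $W$ of $g$ in $\sss^{-1}(N_1)$. If $\sss(W)$ contained a point $q\notin D$, then $\ttt(W\cap\sss^{-1}(q))$ would be a nonempty open subset of $\Sigma$ contained in $N_2$, which is impossible. So $\sss(W)\subset D$, and therefore $\sss(W)=\ttt(W)\subset N_2$. As $\sss(W)$ is open in $N_1$, we get $p\in A$.
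\end{proof}

\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{thm:clean}}]
If $X_p=0$, every $M_g$ is the identity. If $X_p\neq0$, every $M_g$ fixes the line $\R X_p=\ker d\upsilon_p$. Moreover, if $d\upsilon_p(u)=1$, then $M_g(u)=u+v$ runs over the half-plane $\{d\upsilon_p>0\}$, so $\G_p$ acts transitively on the other lines. Hence $M_g(T_pN_1)\neq T_pN_2$ for all $g\in\G_p$ if and only if $p$ satisfies (2) or (3). Since (1) implies $p\in A$, Lemma \ref{lem:clean} shows that the conditions are sufficient.

Conversely, assume cleanness. By the same lemma, every point of $N_1\cap N_2\cap D$ which satisfies neither (2) nor (3) lies in $A$. A point $p\in\overline A$ lies in $N_1\cap N_2\cap D$ and has $T_pN_1=T_pN_2$ by continuity, so it lies in $A$. Thus $A$ is compact. It is open in $N_1$, and also in $N_2$, being a one-dimensional submanifold of it. So $A$ is a union of common components of $N_1$ and $N_2$, and its points satisfy (1).
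\end{proof}

\section{Formality of the homotopy Poisson algebra}\label{sec:formality}

In this section, $N$ is a connected curve. We first rewrite its brackets as a family of formal vector fields and extract a minimal model. We then decide when this model can be made linear, and prove Theorem \ref{thm:formal}.

\subsection{Brackets and morphisms}

Fix a tubular neighbourhood of $N$, an angular coordinate $x$ on $N$, and a frame $e$ of the normal bundle, which is trivial because $\Sigma$ is oriented. With $y$ the fibre coordinate, the Taylor series of $\sigma$ along $N$ is
\[
\Big(\sum_{k\ge0}\upsilon_k(x)\,y^k\Big)\,\partial_x\wedge\partial_y .
\]
The $k$-jet of $\sigma$ vanishes along an open arc if and only if $\upsilon_0,\dots,\upsilon_k$ vanish on it. We write $B=C^\infty(N)$ and $f'=df/dx$ for $f\in B$.

We use the symmetric convention for $\Linf$-algebras. The space $\af_N[1]$ has the functions on $N$ in degree $-1$ and the normal sections in degree $0$, and its brackets $Q_n$ are the higher derived brackets of $\sigma$ \cite{cf2007}. Up to isomorphism, they do not depend on the tubular neighbourhood \cite{cattaneoschatz}. We have $[\sigma,f]=-\upsilon f'\partial_y$. On such a vertical vector field, the bracket with $g(x)\partial_y$ acts as $-g\,\partial_y$ on the coefficient, and the bracket with a function of $x$ is zero. Brackets of normal sections alone vanish for degree reasons. So, as in \cite[Proposition 6.1]{am}, the only nonzero brackets are
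\[
Q_n(f,g_1e,\dots,g_{n-1}e)=(-1)^n(n-1)!\,\upsilon_{n-1}\,f'\,g_1\cdots g_{n-1}\,e .
\]
From now on, we identify normal sections with $B$ through the frame $-e$, which removes the sign $(-1)^n$.

A \defn{formal series} on a vector space is a formal sum of homogeneous polynomial maps, that is, of restrictions to the diagonal of symmetric multilinear maps. No continuity is assumed. Consider an $\Linf$-algebra in degrees $-1$ and $0$ whose nonzero brackets have exactly one argument of degree $-1$. It is encoded by the formal vector fields $V_f(g)=\sum_{n\ge0}\frac1{n!}Q_{n+1}(f,g,\dots,g)$ on its part of degree $0$. For $\af_N$, these are
\begin{equation}\label{eq:V}
V_f(g)=f'\sum_{k\ge0}\upsilon_k\,g^k .
\end{equation}
A coalgebra morphism between two such algebras has no Taylor coefficient with two arguments of degree $-1$. So it is encoded by the formal series
\[
F(g)=\sum_{n\ge1}\frac1{n!}F_n(g,\dots,g),\qquad
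\Phi_f(g)=\sum_{n\ge0}\frac1{n!}F_{n+1}(f,g,\dots,g).
\]
By polarization, it is an $\Linf$-morphism if and only if
\begin{equation}\label{eq:morphism}
dF(g)\,V_f(g)=\widetilde V_{\Phi_f(g)}\big(F(g)\big),\qquad
d\Phi_{f_1}(g)\,V_{f_2}(g)=d\Phi_{f_2}(g)\,V_{f_1}(g),
\end{equation}
where $\widetilde V$ encodes the target. These are the equations with one and with two arguments of degree $-1$, and the other equations are empty for degree reasons. The morphism is invertible if and only if its linear part is.

\subsection{The minimal model}

An $\Linf$-algebra is \defn{minimal} if $Q_1=0$. Every $\Linf$-algebra is isomorphic to the direct sum of a minimal one, its \defn{minimal model}, and of an acyclic complex with no higher brackets \cite[\S4.5.1]{kontsevich}. A quasi-isomorphism between minimal algebras is invertible. Hence the minimal model is unique up to isomorphism, and any minimal subalgebra whose inclusion is a quasi-isomorphism represents it.

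For $\af_N$, the acyclic summand is determined by the dimension of $\im Q_1=\{\upsilon_0f':f\in B\}$. The space $B$ has cardinality $2^{\aleph_0}$, and the functions with compact support in an open arc form a subspace of dimension $2^{\aleph_0}$. So $\dim\im Q_1$ is $0$ if $N\subset D$, and $2^{\aleph_0}$ otherwise. This proves the following.

\begin{lemma}\label{lem:reduction}
The algebras of two connected curves $N,N'$ are isomorphic if and only if their minimal models are isomorphic and the conditions $N\subset D$ and $N'\subset D'$ are equivalent. The algebra $\af_N$ is linearizable if and only if all brackets of its minimal model vanish.
\end{lemma}

Recall that $U$ is the interior of $\{\upsilon_0=0\}$ in $N$. By \eqref{eq:local}, $X=\upsilon_1\partial_x$ along $\overline U$. We write
\[
U_1=\{p\in U:\upsilon_1(p)\neq0\},\qquad Y=\overline{U_1},
\]
\[
I=\{u\in B:u=0\text{ on }N\setminus U\},\qquad I_Y=\{u\in B:u=0\text{ on }N\setminus Y\}.
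\]
The interior of $Y$ lies in $U$, so $I_Y\subset I$. The set $U\setminus Y$ is the interior of $\{\upsilon_0=\upsilon_1=0\}$. Since $N\setminus U$ is the closure of $\{\upsilon_0\neq0\}$,
\[
H^0:=\ker Q_1=\{f\in B:f'\in I\}.
\]
The elements of $\im Q_1$ vanish on $U$, so $I\cap\im Q_1=0$. We can therefore fix a linear complement $E$ of $\im Q_1$ in $B$ with $I\subset E$.

\begin{proposition}\label{prop:minimal}
The subspace $H^0\oplus E$ is a subalgebra of $\af_N$ and a minimal model of it, with
\begin{equation}\label{eq:minimal}
V_f(g)=f'\,g\,c(g),\qquad c(y)=\upsilon_1+\upsilon_2\,y+\upsilon_3\,y^2+\cdots .
\end{equation}
The cohomology Lie algebra of $\af_N$ is the same space with $V^{\mathrm{lin}}_f(g)=\upsilon_1f'g$.
\end{proposition}

\begin{proof}
For $f\in H^0$, the constant term of \eqref{eq:V} vanishes. The other terms are multiples of $f'$, so they lie in the ideal $I$, which is contained in $E$. The inclusion is a quasi-isomorphism by the choice of $H^0$ and $E$.
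\end{proof}

\subsection{The formality criterion}

\begin{proposition}\label{prop:formal}
The algebra $\af_N$ is formal if and only if all the $\upsilon_k$ vanish on $U\setminus Y$.
\end{proposition}

\begin{proof}
Assume that they do. Over $U_1$, the series $c(y)$ is invertible, and $\upsilon_1/c(y)-1$ has no constant term. So there is a unique series $\Lambda(y)=\sum_{n\ge1}\Lambda_ny^n$, with $\Lambda_n\in C^\infty(U_1)$, such that
\begin{equation}\label{eq:Lambda}
y\,c(y)\,\frac{\partial\Lambda}{\partial y}=\upsilon_1-c(y).
\end{equation}
The functions $\Lambda_n$ need not extend to $N$. Since $U_1$ is dense in $Y$, the restriction $I_Y\to C^\infty(U_1)$ is injective. Choose a linear left inverse $\chi\colon C^\infty(U_1)\to I_Y$, and define formal series in $g\in E$ by
\[
w(g)=\sum_{n\ge1}\chi\big(\Lambda_n\,g^n|_{U_1}\big),\qquad F(g)=g\,\exp w(g).
\]
The linear part of $F$ is the identity, and its other homogeneous components take values in $I_Y\subset E$. So $F$ is an invertible formal series from $E$ to $E$.

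Let $f\in H^0$. The linearity of $\chi$, \eqref{eq:minimal} and \eqref{eq:Lambda} give
\[
dw(g)\,V_f(g)=\chi\Big(\frac{\partial\Lambda}{\partial y}(g)\,f'\,g\,c(g)\Big|_{U_1}\Big)
=\chi\Big(f'\big(\upsilon_1-c(g)\big)\Big|_{U_1}\Big).
\]
The homogeneous components of $f'(\upsilon_1-c(g))$ are the functions $-\upsilon_kf'g^{k-1}$ with $k\ge2$. They vanish outside $U$ because $f'\in I$, and on $U\setminus Y$ by hypothesis. So they lie in $I_Y$, and $\chi$ recovers them from their restrictions. Therefore $dw(g)\,V_f(g)=f'(\upsilon_1-c(g))$, and
\[
dF(g)\,V_f(g)=F(g)\,\Big(f'c(g)+f'\big(\upsilon_1-c(g)\big)\Big)=V_f^{\mathrm{lin}}\big(F(g)\big).
\]
With $\Phi_f(g)=f$, both equations \eqref{eq:morphism} hold. So the minimal model is isomorphic to the cohomology Lie algebra.

Conversely, suppose that some $\upsilon_k$ is not identically zero on $U\setminus Y$, and take the least such $k$. Then $k\ge2$, and $\upsilon_k$ has no zero on some open arc $J\subset U\setminus Y$. Suppose that $(F,\Phi)$ is an isomorphism from $V$ to $V^{\mathrm{lin}}$. Its linear part is an automorphism of $V^{\mathrm{lin}}$, so we may assume that it is the identity. Let $f\neq0$ have compact support in $J$, and let $g$ have compact support in $J$ and equal $1$ on the support of $f$. Then $f\in H^0$ and $g\in E$. In the equation
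\[
dF(g)\,V_f(g)=\upsilon_1\,\big(\Phi_f(g)\big)'\,F(g),
\]
the series $V_f$ starts in degree $k$, so the component of degree $k$ on the left is $\upsilon_kf'g^k=\upsilon_kf'$. This function is not zero on $J$, whereas every component on the right vanishes on $J$, a contradiction.
\end{proof}

\begin{example}\label{ex:poles}
Let $N=\{y=0\}$ in the cylinder $(\R/2\pi\Z)\times\R$. For $\sigma=y^2\,\partial_x\wedge\partial_y$, the algebra $\af_N$ is not formal. For $\sigma=y\,(\sin^2x+y)\,\partial_x\wedge\partial_y$, it is formal, since $Y=N$, although $\Lambda_1=-1/\sin^2x$ has poles. In this second case, no tubular neighbourhood removes the brackets of arity at least three. In such a neighbourhood, the Taylor series of $\sigma$ would be $y\,X\wedge\partial_y$ with $X=\sin^2x\,\partial_x$. This vanishes to order three at the origin, while $\sigma$ vanishes to order two.
\end{example}

\subsection{Linearization}

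\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{thm:formal}}]
Part (1) is Proposition \ref{prop:formal}, since $U\setminus Y$ is the union of the open arcs along which the $1$-jet of $\sigma$ vanishes.

For (2), Lemma \ref{lem:reduction} and Proposition \ref{prop:minimal} show that $\af_N$ is linearizable if and only if $\upsilon_kf'g^k=0$ for all $k\ge1$, $f\in H^0$ and $g\in E$. This holds if all the $\upsilon_k$ vanish on $U$. The converse follows by taking $f$ and $g$ with compact support in $U$ and with $f'g\neq0$ at a given point.

For (3), the brackets of arity at least two vanish exactly when $\upsilon_k=0$ for all $k\ge1$. In that case, take $Z=\partial_y$ and $h=0$. Conversely, given $Z$ and $h$, the flow of $Z$ defines a tubular neighbourhood, with coordinates $(x,y)$ in which $Z=\partial_y$. Then $\partial_y\upsilon-h\upsilon$ is flat along $N$. Put $S(x,y)=\int_0^yh(x,s)\,ds$. The function $\partial_y(e^{-S}\upsilon)$ is flat along $N$, so $e^{-S}\upsilon-\upsilon_0$ is flat along $N$. The fibre coordinate $\tilde y=\int_0^ye^{-S(x,s)}\,ds$ defines another tubular neighbourhood, in which $\sigma=e^{-S}\upsilon\,\partial_x\wedge\partial_{\tilde y}$. Its Taylor series is $\upsilon_0\,\partial_x\wedge\partial_{\tilde y}$.
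\end{proof}

\begin{remark}
In a Radko surface, the condition in (3) says that $N$ is transverse to $D$, which extends the criterion of \cite[Theorem 4(2)]{am} to all curves. Indeed, if $N$ is transverse, a partition of unity gives a vector field $Z$ transverse to $N$ and tangent to $D$. Then $L_Z\sigma$ vanishes on $D$, so it is a multiple of $\sigma$. Conversely, at a point where $N$ is tangent to $D$, we have $\upsilon_0=\upsilon_0'=0$ and $\upsilon_1\neq0$ in every tubular neighbourhood, so the binary bracket never vanishes.
\end{remark}

\section{Classification of the formal algebras}\label{sec:classification}

In this section, we classify the cohomology Lie algebras $H=H^0\oplus E$ of Proposition \ref{prop:minimal}, with $H^0$ in degree $0$, $E$ in degree $1$, and $[f,g]=\upsilon_1f'g$. We split off the centre, show that the remaining part determines $(Y,\mm)$, and then specialize to Radko surfaces. In the present notation,
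\begin{equation}\label{eq:m}
\mm=\{\upsilon_1f'|_Y:f\in H^0\}=\Big\{\upsilon_1u|_Y:\ u\in I,\ \oint_Nu\,dx=0\Big\}.
\end{equation}

\subsection{The centre}

Let $\mm\ltimes C^\infty(Y)$ be the graded Lie algebra with $\mm$ in degree $0$, $C^\infty(Y)$ in degree $1$, and only nonzero bracket $[m,g]=mg$.

\begin{lemma}\label{lem:centre}
Let $\zz=\zz^0\oplus\zz^1$ be the centre of $H$.
\begin{enumerate}
\item There are isomorphisms $H/\zz\cong\mm\ltimes C^\infty(Y)$ and $H\cong\zz\oplus H/\zz$ of graded Lie algebras.
\item $\dim\zz^0=1$ if $U\subset Y$, and $\dim\zz^0=2^{\aleph_0}$ otherwise.
\item $\dim\zz^1=1+M(N)$ if $M(N)<\infty$, $\dim\zz^1=0$ if $Y=N$, and $\dim\zz^1=2^{\aleph_0}$ in all other cases.
\end{enumerate}
\end{lemma}

\begin{proof}
The spaces $H^0$ and $E$ contain all functions with compact support in $U_1$. Hence
\[
\zz^0=\{f\in B:f'=0\text{ outside }U\setminus Y\},\qquad \zz^1=\{g\in E:g|_Y=0\}.
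\]
This gives (2). The maps $f\mapsto\upsilon_1f'|_Y$ and $g\mapsto g|_Y$ define a morphism $H\to\mm\ltimes C^\infty(Y)$ with kernel $\zz$. It is onto, because $B=E\oplus\im Q_1$ and $\im Q_1$ vanishes on $Y$. All brackets lie in $I_Y$, and $I_Y\cap\zz^1=0$. So any graded complement of $\zz$ which contains $I_Y$ in degree $1$ is an ideal, and (1) follows.

For (3), note that $\zz^1\cong\{g\in B:g|_Y=0\}/\im Q_1$, which is zero if $Y=N$. If $M(N)<\infty$, then $Y=\emptyset$, and we argue as in \cite[\S6.2]{am}. The ideal $\upsilon_0B$ has codimension $M(N)$ by Taylor's formula. The subspace $\im Q_1$ has codimension one in it, being the image of $\{u:\oint u\,dx=0\}$ under the injective map $u\mapsto\upsilon_0u$.

Suppose now that $M(N)=\infty$ and $Y\neq N$. There is a point $p$ at which $\upsilon_0$ is flat and which is an endpoint of an open arc disjoint from $Y$. Indeed, if $Y\neq\emptyset$, take an endpoint of a component of $N\setminus Y$, which lies in $\overline U$. If $Y=\emptyset$, take any flat zero of $\upsilon_0$. One exists, since otherwise the zeros would be isolated and of finite order, and $M(N)$ would be finite.

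Choose a local coordinate $t$ centred at $p$ in which the arc contains $(0,\delta)$, and a bump function $\beta$ supported in $(3/4,3/2)$ with $\beta(1)=1$. For a large $n_0$ and $s\in(0,1)$, set
\[
\varepsilon_n=|\upsilon_0(2^{-n})|+2^{-n^2},\qquad
g_s(t)=\sum_{n\ge n_0}\varepsilon_n^s\,\beta(2^nt).
\]
The terms have disjoint supports, and $\varepsilon_n=O(2^{-nk})$ for every $k$. So $g_s$ extends by zero to a smooth function on $N$, which vanishes on $Y$. If $g$ is a nontrivial linear combination of the $g_s$, then $g(2^{-n})/\varepsilon_n$ is unbounded, because the term with the smallest $s$ dominates. This ratio is bounded for $g\in\upsilon_0B$. Hence the $g_s$ are linearly independent modulo $\im Q_1$, and $\dim\zz^1=2^{\aleph_0}$.
\end{proof}

\subsection{Recovering the set \texorpdfstring{$Y$}{Y}}

The Lie algebra $\mm\ltimes C^\infty(Y)$ knows $C^\infty(Y)$ only as a vector space. The next lemma recovers its product.

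\begin{lemma}\label{lem:commutant}
A linear endomorphism $P$ of $C^\infty(Y)$ commutes with multiplication by every element of $\mm$ if and only if it is multiplication by an element of $C^\infty(Y)$.
\end{lemma}

\begin{proof}
Assume that $P$ commutes with $\mm$, and let $g\in B$ and $p\in U_1$. On $C_c^\infty(U_1)$, evaluation at $p$ is not a linear combination of the functionals $u\mapsto\oint u\,dx$ and $u\mapsto\oint ug\,dx$, as one sees on bump functions with shrinking supports. So there is $u\in C_c^\infty(U_1)$ with
\[
u(p)\neq0,\qquad \oint u\,dx=\oint ug\,dx=0 .
\]
We omit restrictions to $Y$ from the notation. By \eqref{eq:m}, both $m=\upsilon_1u$ and $mg$ lie in $\mm$. Therefore
\[
m\,P(g)=P(mg)=mg\,P(1).
\]
Since $m(p)\neq0$, the functions $P(g)$ and $g\,P(1)$ agree at $p$. They agree on $Y$ because $U_1$ is dense in $Y$. The converse is clear.
\end{proof}

\begin{proposition}\label{prop:rigidity}
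The graded Lie algebras $\mm\ltimes C^\infty(Y)$ and $\mm'\ltimes C^\infty(Y')$ are isomorphic if and only if there is a diffeomorphism $\varphi\colon Y\to Y'$ with $\varphi^*\mm'=\mm$.
\end{proposition}

\begin{proof}
Such a diffeomorphism induces an isomorphism. Conversely, an isomorphism consists of linear bijections $S\colon\mm'\to\mm$ and $T\colon C^\infty(Y')\to C^\infty(Y)$ with $T(mg)=S(m)\,T(g)$. Conjugation by $T$ carries multiplication by $m$ to multiplication by $S(m)$, so it identifies the commutants of $\mm'$ and $\mm$. By Lemma \ref{lem:commutant}, it is an isomorphism of unital algebras $\Theta\colon C^\infty(Y')\to C^\infty(Y)$ with $\Theta(\mm')=\mm$.

We conclude by the classical argument of \cite[Problem 1-C]{milnorstasheff}. If the kernel of a character of $C^\infty(Y)$ had no common zero, then by compactness it would contain a sum of squares which is positive on $Y$, hence invertible. So the characters are the evaluations at the points of $Y$, and similarly for $Y'$. Hence $\Theta=\varphi^*$ for a bijection $\varphi\colon Y\to Y'$, which is a diffeomorphism by definition.
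\end{proof}

A diffeomorphism $\varphi$ and its inverse are locally restrictions of smooth maps, as one sees by pulling back a local coordinate multiplied by a bump function. In particular, $\varphi$ is a homeomorphism, so $Y=N$ if and only if $Y'=N'$.

\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{thm:classification}}]
The linear part of an isomorphism of minimal algebras preserves the binary bracket. So, by formality and Lemma \ref{lem:reduction}, $\af_N\cong\af_{N'}$ if and only if condition (2) holds and $H\cong H'$. By Lemma \ref{lem:centre}(1) and Proposition \ref{prop:rigidity}, $H\cong H'$ if and only if condition (4) holds and the centres have the same dimension in each degree.

By Proposition \ref{prop:formal}, $U\setminus Y$ is the union of the open arcs along which $\sigma$ is flat. So, by Lemma \ref{lem:centre}(2), equality of the dimensions in degree $0$ is condition (3). Under condition (4), $Y=N$ if and only if $Y'=N'$. So, by Lemma \ref{lem:centre}(3), equality in degree $1$ is condition (1).
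\end{proof}

\begin{example}
Let $N\subset D$ be a connected curve on which the zero set of $X$ is nowhere dense. Then $Y=N$, the algebra $\af_N$ is formal, and $\mm=X(C^\infty(N))$. Two such curves have isomorphic algebras if and only if their modular vector fields agree up to a diffeomorphism and a nonzero constant factor. Indeed, suppose that $\upsilon_1\partial_x$ and $\tilde\upsilon_1\partial_x$ give the same space $\mm$. The ideal generated by $\mm$ is $\upsilon_1B=\tilde\upsilon_1B$, so $\tilde\upsilon_1=\rho\,\upsilon_1$ for a nowhere vanishing $\rho\in B$. Then $\oint\rho f'\,dx=0$ for all $f\in B$, so $\rho$ is constant. In particular, the ratios of the eigenvalues of $X$ at its simple zeros are invariants of $\af_N$.
\end{example}

\subsection{Radko surfaces and modular lengths}

Let $\Sigma$ be a Radko surface. On $\overline U$ we have $\upsilon_0=\upsilon_0'=0$, so $\upsilon_1$ has no zero there. Hence $U_1=U$ and $Y=\overline U$, and $U$ is the interior of $Y$. Orienting $N$ by $x$, the modular length is the signed measure $\mu=dx/\upsilon_1$ on $U$. The ideal $I$ equals $I_Y$, and we regard it as an ideal of $C^\infty(Y)$. Multiplication by $\upsilon_1$ is a bijection of $I$, so \eqref{eq:m} becomes
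\begin{equation}\label{eq:mu}
\mm=\Big\{m\in I:\ \int_Um\,d\mu=0\Big\}.
\end{equation}

\begin{lemma}\label{lem:measure}
Let $N,N'$ be connected curves in Radko surfaces, with $Y\neq\emptyset$, and let $\varphi\colon Y\to Y'$ be a diffeomorphism. Then $\varphi(U)=U'$, and $\varphi^*\mm'=\mm$ if and only if $\varphi_*\mu=c\,\mu'$ for a constant $c\neq0$.
\end{lemma}

\begin{proof}
The equality $\varphi(U)=U'$ follows from invariance of domain. Since $U$ is dense in $Y$, all derivatives of an element of $C^\infty(Y)$ are well defined on $Y$. The ideal $I$ consists of the elements whose derivatives of all orders $\ge0$ vanish on $Y\setminus U$, since these are exactly the ones whose extension by zero is smooth. By the chain rule, $\varphi^*I'=I$.

By \eqref{eq:mu}, $\varphi^*\mm'=\mm$ if and only if integration against $\varphi_*\mu$ and against $\mu'$ have the same kernel in $I'$. Two nonzero functionals have the same kernel exactly when they are proportional. Since $I'$ contains $C_c^\infty(U')$, this means that the measures are proportional.
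\end{proof}

\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{thm:radko}}]
The $1$-jet of $\sigma$ vanishes nowhere. So, by Theorem \ref{thm:formal}, $\af_N$ is formal, and it is linearizable if and only if $U=\emptyset$, that is, $Y=\emptyset$. We apply Theorem \ref{thm:classification}, whose condition (3) always holds here. Since $N\subset D$ if and only if $Y=N$, condition (2) follows from condition (4). If $Y=\emptyset$, condition (4) says that $Y'=\emptyset$, and only condition (1) remains. If $Y\neq\emptyset$, condition (4) is described by Lemma \ref{lem:measure}, and it implies $M(N)=M(N')=\infty$.
\end{proof}

\begin{corollary}\label{cor:arcs}
Let $N,N'$ be connected curves in Radko surfaces. Suppose that $Y$ is a disjoint union of $k\ge1$ closed arcs, with signed modular lengths $\ell_1,\dots,\ell_k$. Then $\af_N\cong\af_{N'}$ if and only if $Y'$ is a disjoint union of $k$ closed arcs whose signed modular lengths are, in some order, $c\ell_1,\dots,c\ell_k$ for a constant $c\neq0$.
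\end{corollary}

\begin{proof}
The condition is necessary by Theorem \ref{thm:radko}. Conversely, parametrize each arc by the modular flow. The affine maps between corresponding parameter intervals define a diffeomorphism $\varphi\colon Y\to Y'$ with $\varphi_*\mu=c^{-1}\mu'$.
\end{proof}

\begin{example}
Consider the unit sphere with cylindrical coordinates $(\theta,z)$ and $\sigma=z\,\partial_z\wedge\partial_\theta$. Here $D$ is the equator, and $X=-\partial_\theta$ along it. For a closed set $C\subset D$, choose a smooth function $h\colon\R/2\pi\Z\to[0,1)$ with zero set $C$, and let $N_C=\{z=h(\theta)\}$.

If $C$ is infinite and nowhere dense, for instance a Cantor set of positive measure, then $\af_{N_C}$ is linearizable, and it is isomorphic to the algebra of a curve with a single contact of infinite order. If $C$ contains an arc, then $\af_{N_C}$ is formal but not linearizable. If $C$ consists of two disjoint arcs of lengths $0<\ell_1\le\ell_2$, then the isomorphism class of $\af_{N_C}$ determines and is determined by the ratio $\ell_1/\ell_2$, which takes every value in $(0,1]$.
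\end{example}

\end{document}
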